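\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Signatures of TQFTs and the Markov cubic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sS}{\mathsf{s}}
\newcommand{\sM}{\mathsf{m}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\maketitle

\begin{abstract}
Let $\sigma_g(q/p)$ be the signature of the SU$_2$ TQFT in genus $g$ at the root $\exp(i\pi q/p)$. We show that for every $g\ge 2$ it is a matrix coefficient of a finite dimensional representation of the modular group, carried by the coherent cohomology of a Markov cubic surface. This gives reciprocity laws in all genera. We then prove that $\sigma_3(q/p)/p^4$ is unbounded along the convergents of almost every real number, which answers a question of March\'e and Masbaum in the negative.
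\end{abstract}

\section{Introduction}

Let $0<q<p$ be coprime odd integers. The SU$_2$ TQFT of \cite{BHMV} at the root $\exp(i\pi q/p)$ assigns a Hermitian vector space to the closed surface of genus $g$, and we write $\sigma_g(q/p)$ for its signature. For $q=1$ this is the Verlinde number. For general $q$, Deroin and March\'e \cite{DM} showed that signatures are computed by a Frobenius algebra, which March\'e \cite{M} described through the parabolic representations of the two-bridge knot $K(p,q)$.

The outcome is the following formula. Put $\epsilon_n=(-1)^{\lfloor nq/p\rfloor}$ and
$$P_0=1,\quad P_1=x,\quad P_{n+1}=xP_n+\epsilon_n\epsilon_{n+1}P_{n-1}.$$
Then $P_{p-1}(x)=R(x^2)$, where $R$ is the Riley polynomial of $K(p,q)$. The roots of $P_{p-1}$ are simple and non-zero, and
\begin{equation}\label{marche}
\sigma_g(q/p)=\sum_{P_{p-1}(x)=0}\Omega(x)^{g-1},\qquad \Omega=-P_{p-1}'P_{p-2}.
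\end{equation}
Apart from \eqref{marche}, we only use that $\sigma_3(q/p)$ is an integer of absolute value at most $p^6$.

The dependence of $\sigma_g$ on the fraction $q/p$ is understood in genus $2$. March\'e and Masbaum \cite{MM} proved that $\sigma_2(q_k/p_k)/p_k^2$ converges along the convergents $q_k/p_k$ of almost every $\theta$, the limit being the boundary value of an Eichler integral. They conjectured the reciprocity law
\begin{equation}\label{recip}
\sigma_2\Big(\frac{q}{2q+p}\Big)-\sigma_2\Big(\frac qp\Big)=2q^2+2qp+p^2-1,
\end{equation}
which was proved by Murakami \cite{Mu}. These works start from a trigonometric formula that is special to genus $2$. Two problems are raised in \cite{MM}: to extend modularity to higher genus, and to decide whether $\sigma_g(q_k/p_k)/p_k^{2g-2}$ converges for almost every $\theta$, as numerical experiments suggest \cite[Question 5.1]{MM}.

Our first theorem solves the first problem. We write $\Gamma=\mathrm{PSL}_2(\Z)$.

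\begin{theorem}\label{main}
For every $g\ge2$ there are a representation $\rho_g$ of $\Gamma$ on a $\Q$-vector space $V_g$ of dimension at most $g(g+1)(g+2)$, a vector $v_g\in V_g$ and a linear form $w_g\in V_g^*$ such that
$$\sigma_g(q/p)=w_g\big(\rho_g(\gamma)v_g\big)\qquad\text{whenever }\gamma(\infty)=q/p.$$
\end{theorem}

Here $V_g=H^1(\tilde Y,\Sym^g\Omega^1(\log D))$, where $\tilde Y$ is a compactified quotient of the surface $a^2+b^2+c^2=abc$ and $D$ is its boundary. The surface does not depend on $q/p$. The fraction selects a curve on it, and the signature is a weighted intersection number of this curve with a fixed one.

It follows that the functions $r\mapsto\sigma_g(\gamma r)$, for $\gamma\in\Gamma(2)$, span a finite dimensional space. The linear relations between them are reciprocity laws in genus $g$; in genus $2$ their span is described by \eqref{recip}. It also follows that, for fixed $g$, the signature can be computed with $O(\log p)$ multiplications of matrices of fixed size.

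Our second theorem shows that the answer to the question on asymptotics is negative in the first open case.

\begin{theorem}\label{diverge}
For almost every $\theta\in(0,1)$ one has
$$\limsup_{k\to\infty}\frac{|\sigma_3(q_k/p_k)|}{p_k^4}=+\infty,$$
where $q_k/p_k$ runs over the convergents of $\theta$ with $q_k$ and $p_k$ odd.
\end{theorem}

\subsubsection*{Modular forms}

To prove Theorem \ref{diverge} we need a substitute for the Eichler integral. It is provided by the Lam\'e equation
\begin{equation}\label{lame}
\psi''(z)=\Big(\lambda-\tfrac14\wp(z;\tau)\Big)\psi(z),
\end{equation}
where $\tau$ lies in the upper half-plane $\HH$ and $\wp$ is the Weierstrass function of $\Z+\tau\Z$. Let $\xi(\tau,\lambda)$ be the square of the trace of its monodromy along $z\mapsto z+1$.

\begin{theorem}\label{forms}
For every $g\ge3$ the series
$$F(\tau)=\sum_{\xi(\tau,\lambda)=4}\Big(\frac{\partial\xi}{\partial\lambda}(\tau,\lambda)\Big)^{g-1}$$
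defines a non-zero holomorphic function on $\HH$. Its translates under the action of $\Gamma$ in weight $2-2g$ span a finite dimensional space, and they grow at most polynomially as $\im\tau\to\infty$ with $\re\tau$ bounded.
\end{theorem}

In genus $3$, a dimension count shows that $\sigma_3$ and $F$ involve the same irreducible representation, of dimension at least $7$. If $\sigma_3/p^4$ were bounded, we would obtain a modular form of weight $-4$ in this representation with boundary values almost everywhere. This would force the dimension to be at most $5$. For $g\ge4$ we have not been able to match the two representations, and the question of March\'e and Masbaum remains open.

\subsubsection*{Earlier work}

March\'e and Yoon \cite{MY} related $\Omega$ to the adjoint Reidemeister torsion, whose power sums had been considered in \cite{GKY}. They also found the asymptotics of $\sigma_g$ along sequences $(a+bn)/(c+dn)$, under a technical hypothesis. Proposition \ref{twist} below gives the term of order $n^{3g-3}$ without that hypothesis. The link between the Markov equation and two-bridge knots is classical, see \cite{ASWY}. The idea that a holomorphic subbundle of a flat bundle forces growth along geodesics comes from \cite{EKMZ}.

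\section{Generalities on the Markov surface}

\subsection{Slopes and traces}

Let $F_2$ be the free group on $\alpha,\beta$. The characters of the representations $F_2\to\mathrm{SL}_2(\C)$ for which the commutator has trace $-2$ form the surface
$$X=\{a^2+b^2+c^2=abc\},\qquad (a,b,c)=(\tr\alpha,\tr\beta,\tr\alpha\beta).$$
The origin is its only singular point, and there the commutator is $-I$. Changing the signs of two coordinates defines an action of $(\Z/2\Z)^2$ which is free away from the origin. The quotient is the cubic surface
$$Y=\{(\xi_\infty+\xi_0+\xi_1)^2=\xi_\infty\xi_0\xi_1\},\qquad(\xi_\infty,\xi_0,\xi_1)=(a^2,b^2,c^2).$$
Near the origin, $X\simeq\C^2/\pm1$ and $Y\simeq\C^2/Q_8$, where $Q_8$ is the quaternion group.

A primitive element of $F_2$ has \emph{slope} $r=q/p$ if its homology class is $\pm(q\alpha+p\beta)$. The square of its trace is a function $\xi_r$ on $Y$. The group $\Gamma$ acts on $Y$ through outer automorphisms of $F_2$, in such a way that $\xi_{\gamma r}\circ\gamma=\xi_r$. We denote by $T\in\Gamma$ the translation $r\mapsto r+1$.

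We use two families of curves in $Y$:
$$L_r=\{\xi_r=0\},\qquad M_r=\{\xi_r=4\}.$$
The curve $L=L_\infty$ is the image of $x\mapsto(0,ix,-x)$. It is a line through the origin, with coordinate $t=x^2$. The curve $M_\infty$ is the image of $b\mapsto(2,b,b+2i)$. In both parametrizations, the trace of slope $q/p$ is a polynomial of degree $|p|$. This follows by induction from the identity $\tr AB=\tr A\tr B-\tr AB^{-1}$.

Call a basis $(A,B)$ of $F_2$ \emph{direct} if it has the same orientation in homology as $(\alpha,\beta)$. If $A$ has slope $r$, the rational function
$$u_r=\frac{\tr A\,\tr B}{\tr AB}$$
on $Y$ vanishes simply along $L_r$. On $L_r$ one has $\tr AB=\pm i\tr B$ and $\tr A^2B=-\tr B$. Hence the differential $du_r$ along $L_r\setminus\{0\}$ does not depend on the choice of the direct basis. It changes sign if the orientation is reversed.

\subsection{Two representations of the modular group}

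The closure $\bar Y$ of $Y$ in $\PP^3$ is smooth along its plane section at infinity $D$, which is a triangle. Let $\tilde Y\to\bar Y$ be the minimal resolution and set $\cE=\Omega^1_{\tilde Y}(\log D)$. The following facts can be read from the equation.
\begin{enumerate}
\item[(a)] The function $\xi_\infty$ extends to a morphism $\bar Y\to\PP^1$ whose fibres over $\C$ avoid the vertices of $D$. A general fibre is a conic meeting $D$ in two points. On it, $\cE$ is an extension of two trivial line bundles.
\item[(b)] Near any point of $D$, the bundle $\cE$ is generated by the logarithmic differentials of the two largest coordinates. At a vertex, the logarithmic differential of the largest coordinate is the sum of the other two. Going around the triangle, one finds that $\cE|_D$ is flat with monodromy $-1$.
\item[(c)] The $\Gamma$-invariant form $\omega=da\wedge db/(2c-ab)$ trivializes $\det\cE=K_{\tilde Y}(D)$. In particular $\cE$ is self-dual.
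\item[(d)] Every $\gamma\in\Gamma$ extends to an isomorphism between two surfaces obtained from $\bar Y$ by repeatedly blowing up vertices of the boundary. Indeed, $\gamma$ is a product of permutations of the coordinates and of the involutions defined by projecting from a vertex. Each such involution becomes regular once its vertex is blown up, see \cite{E,CL}.
\end{enumerate}

Let $\cF$ be the sheaf on $\bar Y$ whose sections are the sections of $\Sym^g\cE$ defined away from the origin. Near the origin these are the $Q_8$-invariant symmetric differentials on $\C^2$. We set
$$V_g=H^1(\tilde Y,\Sym^g\cE),\qquad W_g=H^1(\bar Y,\cF).$$
When a vertex is blown up, the new logarithmic cotangent bundle is the pull-back of the old one. So the cohomology is unchanged, and by (d) the group $\Gamma$ acts on $V_g$ and $W_g$. Everything here is defined over $\Q$; we use complex coefficients except in Theorem \ref{main}. From now on we blow up vertices without mention whenever we need some $\xi_r$ to be a morphism.

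\begin{lemma}\label{dimension}
One has $\dim V_g\le g(g+1)(g+2)$. The representation $W_3$ is self-dual of dimension $9$, and $H^0(\bar Y,\cF)=0$ for $g=3$.
\end{lemma}
\begin{proof}
By (a), a global section of $\Sym^g\cE$ or of $\cF$ which vanishes on $D$ vanishes on a general conic, hence is zero. By (c) and Serre duality, $H^2$ vanishes in both cases. By (b), $H^0$ has dimension at most $g+1$, and it vanishes if $g$ is odd.

We have $c_1(\cE)=0$ and $c_2(\cE)=\chi(\tilde Y)-\chi(D)=9-3=6$. The Riemann--Roch theorem gives $\chi(\Sym^g\cE)=g+1-6\binom{g+2}{3}$, whence the bound on $\dim V_g$.

The orbifold $\bar Y$ has $c_1^2=3$ and $c_2=9-5+\frac18=\frac{33}8$, so its logarithmic cotangent bundle has $c_2=\frac98$. On $\Sym^3\C^2$, the element $-1\in Q_8$ has trace $-4$ and the elements of order $4$ have trace $0$. For $g=3$, the orbifold Riemann--Roch theorem \cite{K} gives
$$\chi(\cF)=4\cdot\frac{3+33/8}{12}-10\cdot\frac98+\frac18\sum_{h\in Q_8\setminus\{1\}}\frac{\tr\Sym^3h}{\det(1-h)}=\frac{19}8-\frac{90}8-\frac18=-9.$$
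Finally, Serre duality and the form $\omega$ identify $W_3^*$ equivariantly with $H^1(\cF(-D))$. This space is $W_3$, because $\cF|_D$ has no cohomology by (b).
\end{proof}

We will produce cohomology classes from principal parts. A principal part along a curve has a class in $H^1$, which vanishes exactly when it is the principal part of a global meromorphic section. For each slope $s$ we define
$$C_s=\text{class of the principal part of }\ \frac{(d\xi_s)^g}{\xi_s-4}\ \text{ along the closure of }M_s.$$
Then $C_s\in W_g$ and $\gamma C_s=C_{\gamma s}$.

\section{Signatures as intersection numbers}

\begin{proposition}\label{omega}
Let $r=q/p$ with $0<q<p$ coprime and odd. On the line $L$ one has $\xi_r=tR(t)^2$. At each root of $R$ one has $\Omega=2\,du_r/dt$.
\end{proposition}
\begin{proof}
Put $Z=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $S=\left(\begin{smallmatrix}x&1\\1&0\end{smallmatrix}\right)$. The representation $\alpha\mapsto iZ$, $\beta\mapsto iS$ has character $(0,ix,-x)$. The commutator $\alpha^{-1}\beta^{-1}\alpha\beta$ acts by $-1$ on the vector $e=(0,1)$.

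The moves $(A,B)\mapsto(A,AB)$ and $(A,B)\mapsto(BA,B)$ preserve the orientation and the word $A^{-1}B^{-1}AB$. Starting from $(\alpha,\beta)$, they generate the standard pairs of \cite[Section 2.2]{L}. Among these there is a pair $(A,B)$ with
$$A=\pi\beta\alpha,\qquad\pi=\beta\alpha^{k_2-k_1}\beta\cdots\alpha^{k_{p-1}-k_{p-2}}\beta,\qquad k_n=\lfloor nq/p\rfloor.$$
Here $\pi$ is the central word of slope $r$. Since $k_1=0$ and $k_{p-1}=q-1$ is even, the image of $\pi$ is, up to sign,
$$\prod_{n=1}^{p-1}Z^{k_n}SZ^{k_n}=\pm\prod_{n=1}^{p-1}\begin{pmatrix}\epsilon_nx&1\\1&0\end{pmatrix}=\pm\begin{pmatrix}P_{p-1}&P_{p-2}\\P_{p-2}&*\end{pmatrix}.$$
The last equality is the continuant formula of \cite{M}, together with $\epsilon_n=\epsilon_{p-n}$. Multiplying by $SZ$, we get a sign $\delta$ such that
$$A\mapsto\delta\begin{pmatrix}xP_{p-1}+P_{p-2}&-P_{p-1}\\ *&-P_{p-2}\end{pmatrix}.$$
So $\tr A=\delta xP_{p-1}$, which proves the first claim.

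At a root of $P_{p-1}$ we have $Ae=\nu e$ with $\nu=-\delta P_{p-2}$, and $\nu^2=-1$ because $\tr A=0$. The relation $A^{-1}B^{-1}ABe=-e$ gives $A(Be)=-\nu Be$. In the basis $(e,Be)$, the diagonal entries of $B$ are $0$ and $\tr B$. Hence $\tr AB=-\nu\tr B$, and $du_r=\nu\,d\tr A=-xP_{p-2}P_{p-1}'\,dx$. As $dt=2x\,dx$, the second claim follows.
\end{proof}

For every slope $r$ with odd denominator we now set
\begin{equation}\label{sums}
\sigma_g(r)=2^g\!\!\sum_{t\ne0,\ \xi_r(t)=0}\Big(\frac{du_r}{dt}\Big)^{g-1},\qquad
\mu_g(r)=\sum_{\xi_r(t)=4}\Big(\frac{d\xi_r}{dt}\Big)^{g-1},
\end{equation}
where the sums run over points of $L$. By \eqref{marche} and Proposition \ref{omega}, the first formula extends the signature.

The element $T$ acts on $L$ by $t\mapsto-t$. The automorphism $\beta\mapsto\beta^{-1}$ fixes $L$ pointwise and reverses the orientation. Therefore
\begin{equation}\label{sym}
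\sigma_g(r+1)=\sigma_g(-r)=(-1)^{g-1}\sigma_g(r),\qquad\mu_3(r+1)=\mu_3(-r)=\mu_3(r).
\end{equation}
For the same reason, $\xi_r=\pm tR(\pm t)^2$ on $L$ for some Riley polynomial $R$, with $R=1$ when $r$ is an integer. In particular $\xi_r|_L$ has a simple zero at $t=0$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\bar L\simeq\PP^1$ be the strict transform in $\tilde Y$ of the closure of $L$. It meets $D$ transversally at $t=\infty$. Restrict a local section of $\Sym^g\cE$ to $\bar L$ and divide it by $(dt)^{g-1}$. The result is a $1$-form, which is regular at $t=\infty$ because $(dt/t)^g/(dt)^{g-1}=t^{-g}dt$ and $g\ge2$. This defines a linear form
$$w_g:V_g\to H^1(\bar L,K_{\bar L})=\Q.$$
On the class of a principal part along a curve other than $\bar L$, its value is the sum of the residues of the corresponding $1$-form on $\bar L$.

Let $v_g$ be the class of the principal part of $2^g(du)^g/u$ along $\bar L$, where $u=ab/c$. We must check that this principal part is regular at every point of $\bar L$. Write $u=hz$, where $z$ is a local equation of $\bar L$. The principal part is then $2^gh^{g-1}(dz)^g/z$. Along $\bar L$ we have
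$$\omega=\frac{du\wedge dt}{4t}=h\,\frac{dz\wedge dt}{4t}.$$
Since $\omega$ generates $K_{\tilde Y}(D)$, the function $h|_{\bar L}$ has no pole, as required.

Suppose that $r=\gamma(\infty)$ has odd denominator. Then $\gamma v_g$ is the class of $2^g(du_r)^g/u_r$ along the curve $\bar L_r=\gamma\bar L$. This curve does not meet $\bar L$ at $t=\infty$, where $\xi_r$ is infinite. It does not meet $\bar L$ at $t=0$ either, because $\xi_r$ vanishes to order two along $\bar L_r$ whereas $\xi_r|_L$ has a simple zero there. At the remaining points of intersection, the residues are the terms of \eqref{sums}. Hence $w_g(\gamma v_g)=\sigma_g(r)$, and Lemma \ref{dimension} gives the bound on the dimension.
\end{proof}

\section{Dehn twists}

\subsection{An asymptotic formula}

We denote the Bernoulli numbers by $\mathsf B_k$.

\begin{proposition}\label{twist}
Let $(A,B)$ be a direct basis whose slopes $r_0$ and $s$ have odd denominators, and let $r_n$ be the slope of $AB^n$. For $g\ge2$ and $n$ even, $|n|\to\infty$, one has
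$$\sigma_g(r_n)=-\frac{2^{g-1}\mathsf B_{2g-2}}{(2g-2)!}\,\mu_g(s)\,n^{3g-3}+O(|n|^{3g-4}).$$
\end{proposition}
\begin{proof}
We work on $L$ and write a prime for $d/dt$. Put $a_n=\tr AB^n$ and $b=\tr B=2\cosh\ell$. The recursion $a_{n+1}=ba_n-a_{n-1}$ and the Markov equation give
$$a_n=2i\coth\ell\,\sinh\psi_n,\qquad a_{n+1}-a_{n-1}=2ib\cosh\psi_n,\qquad\psi_n=n\ell+\varphi.$$
Where $b^2\ne0,4$, the functions $\ell$ and $\varphi$ are locally holomorphic. They are defined up to a common sign and multiples of $i\pi$. So
$$\nu_n=\coth\psi_n\,(2\coth\ell)^{g-1}(\psi_n')^g\,dt$$
is a well defined meromorphic form on $\bar L$. We list its possible poles.

\emph{Zeros of $a_n$ with $t\neq0$.} There $b\ne0$, since we are not at the origin. Moreover $b\ne\pm2$ for $|n|$ large, since $b=\pm2$ implies $\pm a_n=a_0\pm2in$. The function $u_{r_n}=a_nb/a_{n+1}$ has derivative $2\coth\ell\,\psi_n'$ at such a zero. So these residues add up to $2^{-g}\sigma_g(r_n)$.

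\emph{The point $t=\infty$.} Both hyperbolic cotangents are bounded and $\psi_n'=O(1/t)$. There is no pole.

\emph{The point $t=0$.} As functions of $x$, all the traces vanish there, and $a_n$ and $b$ vanish simply. So $\psi_n$ is holomorphic in $x$, $\sinh\psi_n\ne0$ and $\coth\ell=O(x)$. The form $\nu_n$ is holomorphic in $x$, hence in $t$.

\emph{Zeros of $b$ with $t\ne0$.} Here $\ell$ is holomorphic, $\coth\ell$ vanishes, and $e^{\varphi}$ has a zero or a pole. The form $\nu_n$ has at most a simple pole, with residue independent of $n$.

\emph{Points where $b^2=4$.} Up to signs we may assume that $\ell$ and $\varphi$ vanish at the point. Then $H=\ell^2$ and $z=\varphi/\ell$ are holomorphic in $t$. With $m=n+z$, we have $\psi_n=\ell m$. Expanding $\coth\psi_n$ gives
$$\nu_n=h(H)\sum_{k\ge0}\frac{4^k\mathsf B_{2k}}{(2k)!}\,m^{2k-1}H^{k-g}\Big(\frac m2H'+Hz'\Big)^gdt,$$
where $h$ is holomorphic and $h(0)=2^{g-1}$. The terms with $k\ge g$ have no pole, and the $k$-th term has residue $O(|n|^{2k-1+g})$. The main contribution comes from $k=g-1$. As $\xi_s'=4H'$ at the point, the residue is
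$$\frac{\mathsf B_{2g-2}}{2(2g-2)!}\,(\xi_s')^{g-1}n^{3g-3}+O(|n|^{3g-4}).$$
This also holds at a multiple zero of $H$, where $(H')^g/H$ is holomorphic and $\xi_s'=0$.

The residue theorem now gives the result.
\end{proof}

\begin{remark}
For $s=0$ one has $\xi_s=-t$, and we recover the leading term of the Verlinde formula: $p^3/6$ in genus $2$ and $p^6/180$ in genus $3$. For $s=1/3$ one has $\xi_s=t(t+1)^2$, and $\mu_g(s)=1,1,1345$ for $g=2,3,4$. These are the numerators found in the example of \cite{MY}.
\end{remark}

\subsection{The case $g=3$}

In genus $3$, the two sums in \eqref{sums} are almost proportional.

\begin{lemma}\label{prop3}
If $r$ has odd denominator $p$, then $\mu_3(r)=-4\sigma_3(r)+O(p^2)$, with an absolute constant.
\end{lemma}
\begin{proof}
By \eqref{sym} we may assume that $\xi=\xi_r|_L=tR(t)^2$. We have $R(0)=1$. The coefficient $R'(0)$ is a sum of at most $p^2$ signs. The number $\mu_3(r)$ is the sum of the finite residues of
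$$\frac{\xi'^3}{\xi-4}=\frac{\xi'^3}{\xi}+\frac{4\xi'^3}{\xi^2}+\frac{16\xi'^3}{\xi^2(\xi-4)}.$$
The last term is $O(t^{-3})$ at infinity, so it contributes $0$. The first term is $R(R+2tR')^3/t$ and contributes $1$. Next, $\xi'^3/\xi^2=(R+2tR')^3/(t^2R)$ has residue $8R'(0)$ at $0$ and residue $8tR'(t)^2$ at each root of $R$. Since $P_{p-2}^2=-1$ at the roots, \eqref{marche} gives $\sigma_3(r)=-8\sum_{R(t)=0}tR'(t)^2$. Thus $\mu_3(r)=1+32R'(0)-4\sigma_3(r)$.
\end{proof}

For $r$ with odd denominator, define two functions on $\Gamma(2)$ by
$$\sS_r(\gamma)=\sigma_3(\gamma^{-1}r),\qquad\sM_r(\gamma)=\mu_3(\gamma^{-1}r).$$
Under left translations, $\gamma\sS_r=\sS_{\gamma r}$ and $\gamma\sM_r=\sM_{\gamma r}$. We call a slope \emph{odd} if its numerator and denominator are both odd; the odd slopes form one $\Gamma(2)$-orbit. Let $U$ be the span of the $\sS_r$ with $r$ odd. By the proof of Theorem \ref{main}, it is a finite dimensional representation of $\Gamma(2)$.

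Let $T_0$ and $T_1$ generate the stabilizers of $0$ and $1$ in $\Gamma(2)$. They preserve the lattice of integer valued functions in $U$. Their powers grow polynomially on $U$, because $|\sigma_3(q/p)|\le p^6$. By Kronecker's theorem, their eigenvalues on $U$ are roots of unity.

\begin{proposition}\label{factor}
The $\Gamma(2)$-modules $U$ and $W_3$ have a common composition factor $Q$ of dimension at least $7$.
\end{proposition}
\begin{proof}
Put $\kappa=2^6/180$. By Proposition \ref{twist}, we have pointwise limits $n^{-6}T_0^n\sS_1\to\kappa\sM_0$ and $n^{-6}T_1^n\sS_0\to\kappa\sM_1$. By Lemma \ref{prop3} we deduce
\begin{equation}\label{limits}
n^{-6}T_0^n\sM_1\to-4\kappa\,\sM_0,\qquad n^{-6}T_1^n\sM_0\to-4\kappa\,\sM_1.
\end{equation}
Let $U'$ be the span of the $\sM_s$ for $s\in\Gamma(2)\cdot0$. These limits show that $U'\subset U$ and that $\sM_1\in U'$. Moreover $U'\ne0$, since $\mu_3(0)=1$.

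Let $Q$ be an irreducible quotient of $U'$. The image of $\sM_0$ in $Q$ is not zero, since $\sM_0$ generates $U'$. By \eqref{limits}, the image of $\sM_1$ is not zero either, and $T_1^n\sM_0$ grows like $n^6$ in $Q$. So $T_1$ has a Jordan block of size at least $7$ in $Q$.

It remains to show that every relation $\sum c_iC_{s_i}=0$ in $W_3$, with $s_i\in\Gamma(2)\cdot0$, implies $\sum c_i\sM_{s_i}=0$ in $Q$. By Lemma \ref{dimension}, such a relation determines a unique meromorphic section $\vartheta$ of $\cF$ with the given principal parts. The curves $M_{s_i}$ avoid the origin. The residue theorem on $\bar L$ gives
$$\sum_ic_i\sM_{s_i}(\gamma)=-\Res_{t=0}\frac{(\gamma^*\vartheta)|_L}{(dt)^2}.$$
The right hand side depends only on a jet of $\vartheta$ at the origin, of fixed order. So the submodule of $U'$ spanned by these combinations is a subquotient of a space of jets of symmetric differentials on $\C^2$.

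The involution $c\mapsto ab-c$ and its conjugates by permutations are tangent to sign changes at the origin of $X$. Hence a subgroup of finite index in $\Gamma(2)$ acts near the origin by germs of automorphisms of $\C^2$ that are tangent to the identity. This subgroup acts trivially on the graded pieces of the filtration of jets by degree. So $\Gamma(2)$ has finite image in every composition factor of our submodule. As it has infinite image in $Q$, the submodule maps to zero in $Q$.
\end{proof}

\section{Modular forms from the Lam\'e equation}

The exponents of \eqref{lame} at $z=0$ are $\frac12,\frac12$. The local monodromy therefore has trace $-2$ and is not $-I$. Mark the punctured torus so that the slope $s=q/p$ has period $\omega_s=q-p\tau$. The monodromy of \eqref{lame} then defines a holomorphic map $\HH\times\C\to X\setminus\{0\}$, through which we view $\xi_s$ as a function of $(\tau,\lambda)$. For $g\ge3$, set
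$$F_s(\tau)=\sum_{\xi_s(\tau,\lambda)=4}(\partial_\lambda\xi_s)^{g-1},$$
so that $F=F_\infty$. Let $j=j(\gamma,\tau)$ be the usual automorphy factor. Rescaling $z$ gives $\xi_{\gamma s}(\gamma\tau,j^2\lambda)=\xi_s(\tau,\lambda)$, hence
\begin{equation}\label{weight}
F_{\gamma s}(\gamma\tau)=j(\gamma,\tau)^{2-2g}F_s(\tau).
\end{equation}
Theorem \ref{forms} follows from \eqref{weight} and the next proposition.

\begin{proposition}\label{Fs}
The functions $F_s$ are holomorphic and non-zero. The assignment $C_s\mapsto F_s$ extends to a linear map on the span of the $C_s$ in $W_g$. Each $F_s$ and its derivatives grow at most polynomially in any half-strip $\{|\re\tau|\le C,\ \im\tau\ge1/C\}$.
\end{proposition}
\begin{proof}
Write $y=\im\tau$, $k^2=\lambda+\pi^2/12$ and
$$G=\frac14\Big(\wp+\frac{\pi^2}3\Big)=\frac{\pi^2}4\Big(\sum_{m\in\Z}\frac1{\sin^2\pi(z+m\tau)}-\sum_{m\ne0}\frac1{\sin^2\pi m\tau}\Big).$$
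The equation becomes $\psi''=(k^2-G)\psi$. In what follows $\tau$ lies in a fixed half-strip, and the constants depend only on the half-strip, on $g$ and on the slopes involved.

Consider the closed geodesic of slope $s$ that is farthest from the puncture. The series above shows that $\int|G||dz|=O(1)$ along it. The usual Volterra iteration then shows that, for $|k|\ge1$, the trace of slope $s$ is
\begin{equation}\label{hill}
2\cosh(k\omega_s)+O\big(e^{|\re k\omega_s|}/|k|\big).
\end{equation}
Note that $|\omega_s|=O(y)$.

\emph{Convergence.} Fix a large constant $K$. At a root of $\xi_s=4$ with $|k|\ge K$, formula \eqref{hill} gives $\re k\omega_s=O(1)$. Cauchy's estimate on a disc of radius $1/|\omega_s|$ in the variable $k$ then gives $\partial_\lambda\xi_s=O(y/|k|)$. By \eqref{hill} and Jensen's formula, the number of roots with $|k|\le\varrho$ is $O(y\varrho)$ for $\varrho\ge K$. Since $g\ge3$, the series converges locally uniformly, and the roots with $|k|\ge K$ contribute $O(y^g)$.

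Each term is a residue of $(\partial_\lambda\xi_s)^gd\lambda/(\xi_s-4)$, so $F_s$ is holomorphic. Applying Cauchy's estimate to the $O(y)$ remaining terms, we get $F_s=e^{O(y)}$ in the half-strip.

\emph{Non-vanishing.} When $y\to\infty$, the potential $G$ tends to $0$ on the line $\im z=y/2$. So $\xi_\infty$ tends to $4\cosh^2k$. As $\omega_\infty=1$, the tails of the series $F_\infty$ are small uniformly in $y$. The only simple root of $4\cosh^2k=4$ in the variable $k^2$ is $0$. Hence $F_\infty\to4^{g-1}$, and no $F_s$ vanishes identically by \eqref{weight}.

\emph{Linear relations.} Suppose that $\sum c_iC_{s_i}=0$, and let $\vartheta$ be a meromorphic section of $\cF$ with these principal parts. Fix $\tau$. Pull $\vartheta$ back to the $\lambda$-plane and divide by $(d\lambda)^{g-1}$. We obtain a meromorphic $1$-form whose residues are the terms of $\sum c_iF_{s_i}(\tau)$.

Choose radii $\varrho\to\infty$ such that all the numbers $\varrho|\omega_{s_i}|$ stay at a fixed positive distance from $\pi\Z$. On the circles $|k|=\varrho$, the functions $|\xi_{s_i}-4|$ are bounded below by \eqref{hill}. The images of these circles approach $D$. So $\vartheta$ is bounded on them, for a Hermitian metric on $\cE$.

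By \eqref{hill} again, each trace $f\in\{a,b,c\}$ satisfies $|\partial_\lambda f|=O((1+|f|)/\varrho)$ on these circles. By (b), the vector $\partial_\lambda$ thus has norm $O(1/\varrho)$ in $\cE^*$. The integral of our $1$-form over $|k^2|=\varrho^2$ is therefore $O(\varrho^{2-g})$, which tends to $0$. So $\sum c_iF_{s_i}=0$.

\emph{Growth on the imaginary axis.} Let $\tau=iy$. We claim that $F_s(iy)=e^{O(\sqrt y)}$. We may assume that $s\ne\infty$, and we only have to bound $\partial_\lambda\xi_s$ at the roots with $|k|\le K$.

At such a root, $a$ is bounded. The function $\xi_\infty$ is a non-constant polynomial on the affine line $M_s$, so $b$ is bounded too. Now $b$ is the trace of the monodromy along the line $z=\frac12+ix$, $x\in\R$. On this line the equation reads
$$-\psi_{xx}+G\psi=k^2\psi.$$
The potential is $y$-periodic and has integral $O(1)$ over a period. It is \emph{positive}, by the series for $G$.

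As $b$ is bounded, there is a solution $\psi=e^{\vartheta_0x}\phi$, where $\vartheta_0=O(1/y)$ is real and $\phi$ is periodic up to a factor of modulus one. Normalize $\phi$ in $L^2[0,y]$. Integration by parts gives
$$k^2=\|\phi_x\|^2-\vartheta_0^2+\int G|\phi|^2-2\vartheta_0\int\phi_x\bar\phi,$$
and the last integral is purely imaginary. Taking real parts, we get $\re k^2\ge-\vartheta_0^2$ and $\|\phi_x\|=O(1)$. Taking imaginary parts, we get $\im k^2=O(1/y)$.

Consequently, on the disc of radius $1/y$ around our root in the $\lambda$-plane, we can write $k^2=E+O(1/y)$ with $E\ge1/y$ real. For any solution $\psi$, the logarithmic derivative of $E|\psi|^2+|\psi_x|^2$ is $O(\sqrt y\,(G+1/y))$. So $b=e^{O(\sqrt y)}$ on the disc. By the Markov equation the same holds for $c$, hence for $\xi_s$, which is a polynomial in $a,b,c$. Cauchy's estimate proves the claim.

\emph{Growth in half-strips.} The span of the $F_s$ is finite dimensional and stable under $\tau\mapsto\tau+1$. So a basis of it, written as a vector, has the form $e^{\tau\mathcal N}f_0(\tau)$, with $\mathcal N$ a constant matrix and $f_0$ periodic. The bound $e^{O(y)}$ shows that $f_0$ is meromorphic at the cusp. Thus each $F_s$ is a convergent sum of terms proportional to $\tau^me^{\nu\tau}$, with $\im\nu$ bounded below. The bound on the imaginary axis excludes $\im\nu<0$. This gives the polynomial growth of $F_s$ and of its derivatives.
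\end{proof}

The next lemma is the Wronskian argument of Mason \cite{Ma}.

\begin{lemma}\label{wronski}
Every non-zero $\Gamma$-invariant subspace of the span of the $F_s$ has dimension at least $2g-1$.
\end{lemma}
\begin{proof}
Let $d$ be the dimension. The Wronskian of a basis is a non-zero modular form of weight $d(2-2g)+d(d-1)$, for a character of $\Gamma$. This character has finite order, and the Wronskian is holomorphic at the cusp by Proposition \ref{Fs}. So its weight is non-negative.
\end{proof}

\section{Asymptotics in genus $3$}

In this section $g=3$, and we prove Theorem \ref{diverge}.

\subsection{Comparing the two representations}

Let $\cQ$ be an irreducible $\Gamma$-submodule of the span of the $F_s$. By Proposition \ref{Fs} it is a composition factor of $W_3$, and by Lemma \ref{wronski} it has dimension at least $5$. Since $\dim W_3=9$, the other composition factors have total dimension at most $4$. This has two consequences.

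First, $\cQ$ is self-dual, because $W_3$ is. Second, the $\Gamma(2)$-module $Q$ of Proposition \ref{factor} occurs in $\cQ$. By Clifford's theorem, the restriction of $\cQ$ to $\Gamma(2)$ is a sum of irreducible modules of equal dimension. So this restriction is $Q$. In particular $\cQ$ is a $\Gamma(2)$-subquotient of $U$, and $7\le\dim\cQ\le9$.

Denote by $\rho$ the representation of $\Gamma$ on $\cQ$. Evaluation of functions defines a non-zero holomorphic map $f:\HH\to\cQ^*\simeq\cQ$ such that
\begin{equation}\label{equiv}
f(\gamma\tau)=j(\gamma,\tau)^{-4}\rho(\gamma)f(\tau).
\end{equation}
The element $T^2$ is conjugate in $\Gamma$ to $T_1^{\pm1}$, so the eigenvalues of $\rho(T)$ are roots of unity. Write $\rho(T)^h=e^{hN}$, with $h\ge1$ an integer and $N$ nilpotent. Then $f(\tau)=e^{\tau N}f_0(\tau)$ with $f_0$ periodic. By Proposition \ref{Fs}, the function $f_0$ is bounded on every half-plane $\im\tau\ge c>0$.

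From now on we assume that Theorem \ref{diverge} is false, and we look for a contradiction. We fix norms on $U$ and on $\cQ$.

\subsection{A zero-one law}

For an irrational $\theta$, set
$$K(\theta)=\limsup\ \|\sS_{q/p}\|/p^4,$$
where $q/p$ runs over the odd convergents of $\theta$. We put $K(\theta)=0$ if there are only finitely many of them.

\begin{lemma}\label{zeroone}
Under our assumption, $K(\theta)$ is finite for almost every $\theta$.
\end{lemma}
\begin{proof}
Let $E_\theta\subset U^*$ be the space of linear forms $\phi$ such that $\phi(\sS_{q/p})=O(p^4)$ along the odd convergents of $\theta$. By Serret's theorem, an element $\gamma\in\Gamma(2)$ maps the convergents of $\theta$ to those of $\gamma\theta$, with finitely many exceptions. It changes their denominators by bounded factors. So $E_{\gamma\theta}=\gamma E_\theta$.

Let $\phi_0$ be the evaluation at the identity, so that $\phi_0(\sS_r)=\sigma_3(r)$. Its translates span $U^*$. By assumption, $\phi_0\in E_\theta$ for $\theta$ in a set of positive measure. Choose a subspace $E\ni\phi_0$ of maximal dimension such that $\Theta=\{\theta:E\subset E_\theta\}$ has positive measure. By maximality, $\gamma\Theta\cap\gamma'\Theta$ is negligible whenever $\gamma E\ne\gamma'E$.

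The group $\Gamma(2)$ acts ergodically on pairs of real numbers, by the ergodicity of the geodesic flow. So $\bigcup_\gamma\gamma\Theta\times\gamma\Theta$ has full measure. If we had $\gamma E\ne E$ for some $\gamma$, this union would miss almost all of $\Theta\times\gamma\Theta$. Hence $E$ is invariant, so $E=U^*$, and $\Theta$ has full measure.
\end{proof}

\subsection{Large partial quotients}

Write $\theta=[0;a_1,a_2,\dots]$, with convergents $q_k/p_k$. Put $e_k=(-1)^{k-1}$ and
$$\gamma_k=\begin{pmatrix}q_k&e_kq_{k-1}\\p_k&e_kp_{k-1}\end{pmatrix}\in\Gamma,\qquad
\Delta_k(x)=p_k^{-4}\sum_{i=0}^{8}\|\rho(\gamma_k)N^i\|\,x^{i-4}.$$
Then $\gamma_k(e_kx)=[0;a_1,\dots,a_k,x]$. We use Lebesgue measure on $(0,1)$ as a probability. Given $a_1,\dots,a_k$, the number $[a_{k+1};a_{k+2},\dots]$ has a density comparable to $x^{-2}$ on $(1,\infty)$. Below, $c$ denotes various positive constants.

\begin{lemma}\label{BC}
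For almost every $\theta$, the numbers $\Delta_k(x)$, where $k\geq1$ and $x$ is an integer with $1\le x\le a_{k+1}$, are bounded.
\end{lemma}
\begin{proof}
We first claim that there is a finite set $\Sigma\subset\Q\cap(0,1)$ with the following property. For every $\gamma\in\Gamma$ and $e=\pm1$, there is $s\in\Sigma$ such that
\begin{equation}\label{detect}
\gamma(es)\text{ is odd}\qquad\text{and}\qquad\|\sS_{\gamma(es)}\|\ge c\,\|\rho(\gamma)\|.
\end{equation}
Take a finite set of odd slopes $r$ whose vectors $\sS_r$ span $U$. It can be moved into any open interval by an element of $\Gamma(2)$. So we can choose $\Sigma$ such that $\delta(e\Sigma)$ contains such a spanning set, for both signs $e$ and for all $\delta$ in a system of representatives of $\Gamma(2)\backslash\Gamma$. Write $\gamma=\gamma'\delta$ with $\gamma'\in\Gamma(2)$. Up to a constant, the largest of the corresponding norms $\|\gamma'\sS_r\|$ dominates the norm of $\gamma'$ on $U$, hence on $\cQ$. This proves the claim.

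Now fix $a_1,\dots,a_k$ and an integer $x\ge1$. For $n\in h\Z$, the matrix $\rho(\gamma_kT^{e_kn})=\rho(\gamma_k)e^{e_knN}$ is a polynomial in $n$ of degree at most $8$. Consider the nine intervals $[2mhx,(2m+1)hx)$, $1\le m\le9$. By Lagrange interpolation, there is one of them in which all the $x$ multiples $n$ of $h$ satisfy
$$\|\rho(\gamma_kT^{e_kn})\|\ge c\,(xp_k)^4\Delta_k(x).$$
For each such $n$, choose $s\in\Sigma$ as in \eqref{detect} for $\gamma=\gamma_kT^{e_kn}$ and $e=e_k$. With conditional probability at least $c/x^2$, the expansion of $\theta$ continues with that of $n+s$. In that case $\gamma_k(e_k(n+s))$ is an odd convergent of $\theta$, with denominator $O(xp_k)$.

Summing over $n$, we find a constant $l$ such that the following holds with conditional probability at least $c/x$: one of the next $l$ convergents $q/p$ is odd and satisfies $\|\sS_{q/p}\|\ge c\,\Delta_k(x)\,p^4$.

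Fix an integer $M$. Let $x_k$ be the least positive integer with $\Delta_k(x_k)>M$, or $\infty$ if there is none. It depends only on $a_1,\dots,a_k$, and the conditional probability that $a_{k+1}\ge x_k$ is $O(1/x_k)$. We apply L\'evy's conditional Borel--Cantelli lemma twice. Almost surely, if $a_{k+1}\ge x_k$ infinitely often, then $\sum1/x_k=\infty$. Almost surely, if $\sum1/x_k=\infty$, then $K(\theta)\ge cM$; here we use the previous paragraph along a residue class of $k$ modulo $l$ on which the sum diverges.

By Lemma \ref{zeroone}, for almost every $\theta$ we can take $M>K(\theta)/c$. Then $a_{k+1}<x_k$ for all large $k$, which proves the lemma.
\end{proof}

\subsection{Boundary values}

Let $\theta$ be as in Lemma \ref{BC}. We show that $f$ is bounded near $\theta$ in every angle $|\tau-\theta|\le Cy$, where $y=\im\tau$. For $\tau$ in such an angle, choose $k$ with $p_{k+1}^{-2}\le y<p_k^{-2}$, and put $\tau'=\gamma_k^{-1}\tau$. The inequalities $1/(2p_{k+1})\le|p_k\theta-q_k|\le1/p_{k+1}$ give
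$$c/p_{k+1}\le|p_k\tau-q_k|=O(\sqrt y),\qquad|p_{k-1}\tau-q_{k-1}|=O(1/p_k).$$
Therefore $\im\tau'\ge c$ and $|\tau'|=O(a_{k+1})$. It follows that $|j(\gamma_k,\tau')|\ge c\,p_k(1+|\tau'|)$. Choose an integer $1\le x\le a_{k+1}$ comparable to $1+|\tau'|$. By \eqref{equiv},
$$\|f(\tau)\|=|j(\gamma_k,\tau')|^{-4}\,\|\rho(\gamma_k)e^{\tau'N}f_0(\tau')\|=O(\Delta_k(x)),$$
which is bounded.

We now use two classical theorems, see \cite[Chapter 6]{P}. By Plessner's theorem, a holomorphic function on $\HH$ which is bounded in an angle at almost every real point has a finite non-tangential limit almost everywhere. By Privalov's theorem, this limit is non-zero almost everywhere unless the function is zero. So we can fix an irrational $\theta\in(0,1)$ at which $f$ has a non-tangential limit $f(\theta)\ne0$. Let $\phi$ be a linear form with $\phi(f(\theta))=1$.

For fixed $\tau\in\HH$, the points $\gamma_k\tau$ tend to $\theta$ non-tangentially. By \eqref{equiv},
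$$p_k^{-4}\,\phi\big(\rho(\gamma_k)f(\tau)\big)=\Big(\tau+e_k\frac{p_{k-1}}{p_k}\Big)^4\phi\big(f(\gamma_k\tau)\big).$$
As a function of $\tau$, the left hand side belongs to $\cQ$. Along a subsequence, the right hand side converges pointwise to $(\tau+x)^4$ for some $x\in[-1,1]$. Since $\cQ$ is finite dimensional, it contains this polynomial.

The polynomials of degree at most $4$ are stable under the action of $\Gamma$ in weight $-4$. So they cut out in $\cQ$ a non-zero invariant subspace of dimension at most $5$. This is impossible, because $\cQ$ is irreducible of dimension at least $7$. Theorem \ref{diverge} is proved. \qed

\end{document}
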